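# Regular and singular collisions of multicomplex solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $N$-soliton solutions of the symmetrized Korteweg–de Vries equation over the quaternions, coquaternions, octonions and all higher Cayley–Dickson algebras, in which every soliton has its own direction in the algebra. The solitons scatter elastically, and regular solutions have real conserved quantities without any $\mathcal{PT}$-symmetry. We then determine when a collision can blow up. For quaternions and octonions we prove a necessary and sufficient condition, valid for every $N$, in the form of one convex inequality. It shows that seven generic octonionic solitons never blow up, whereas eight do so for an open set of directions and phases. For coquaternions we prove that regularity is always first lost in a $\mathcal{PT}$-symmetric collision, and we compute the threshold from explicit matrices.

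## 1 Introduction

Quantum mechanics can be enlarged by trading Hermiticity for an antilinear $\mathcal{PT}$-symmetry [1], or by replacing the complex numbers with a larger algebra [2]. Both ideas have counterparts for integrable wave equations. Complex solitons of the Korteweg–de Vries (KdV) equation have real energies [3], and Cen and Fring [4] extended this to bicomplex numbers, quaternions, coquaternions and octonions. In the noncommutative cases their $N$-solitons lie in a single complex plane. Solitons with different imaginary units are worked out only in a quaternionic two-soliton formula.

Outside the real numbers an explicit formula need not describe a wave, since already complex KdV solutions can blow up [5, 6]. Solitons that are regular on their own may produce a pole when they meet, and then the energy is not even defined. One therefore needs to know which solitons can be combined.

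The symmetrized KdV equation belongs to Svinolupov's class of integrable Jordan systems [7], and multi-soliton formulae for matrices are classical [8, 9]. Quaternionic multi-solitons were constructed by Huang [10] and by Cobb, Kasman, Serna and Sparkman [11]. The latter characterized the regular *one*-soliton and periodic solutions completely. Restuccia, Sotomayor and Veiro [12] found a Bäcklund transformation and conservation laws for all Cayley–Dickson algebras, together with octonionic one- and two-solitons. We know of no necessary and sufficient regularity condition for several noncommuting solitons.

Here we give such conditions for arbitrary $N$. We first show that the matrix formula closes in all these algebras, associative or not. Two different mechanisms then govern its singularities. For quaternions and octonions, a singular collision is equivalent to the positivity of a rational function, and is reconstructed from it by a factorization into conformal matrices. For coquaternions, the first singular collision is forced to be $\mathcal{PT}$-symmetric. The bicomplex equation splits into two complex ones [4], so we concentrate on the noncommutative algebras.

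The paper is organized as follows. In section 2 we construct the $N$-solitons and compute their scattering and conserved quantities. Section 3 contains the regularity criterion for quaternions and octonions, and section 4 the one for coquaternions. We conclude in section 5.

## 2 Multicomplex solitons

### 2.1 Multicomplex numbers and functions

Let $\mathbb A=\mathbb R\oplus V$ be a finite-dimensional real unital algebra with $v^2=-q(v)$ for all $v\in V$, where $q$ is a quadratic form. Associativity is not assumed. For $a=\operatorname{Re}a+v$ we set
$$\bar a=\operatorname{Re}a-v,\qquad \mathcal N(a)=(\operatorname{Re}a)^2+q(v).$$
We call $\mathbb A$ *definite* if $q(v)=|v|^2$ for a Euclidean norm. This covers the quaternions $\mathbb H$, the octonions $\mathbb O$ and all higher Cayley–Dickson algebras. The coquaternions $\mathbb P$ and the split octonions are indefinite.

There is an injective linear map $L$ from $\mathbb A$ to real $m\times m$ matrices with
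$$L(1)=1,\qquad L(v)^2=-q(v),\qquad \operatorname{tr}L(v)=0 .$$
One may always take left multiplication in the Clifford algebra of $q$, a standard device for vector equations, see e.g. [13]. In the definite case $L(v)$ is then antisymmetric in the monomial basis built from an orthonormal basis of $V$. For $\mathbb P$ we use instead the isomorphism with the real $2\times2$ matrices, under which $\mathcal N=\det$.

The map $L$ need not preserve products, but it preserves squares and hence anticommutators. We drop the symbol $L$. All products below are matrix products, so it has to be proved that our solutions lie in $\mathbb A$. The variables $x$ and $t$ are real.

### 2.2 The multicomplex Korteweg–de Vries equation

The symmetrized KdV equation
$$u_t+3(uu_x+u_xu)+u_{xxx}=0 \tag{2.1}$$
contains only an anticommutator. A matrix solution with values in $\mathbb A$ is therefore a solution over $\mathbb A$.

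The one-soliton of [4] is $\frac{\alpha^2}{2}\operatorname{sech}^2\frac12(\alpha x-\alpha^3t+\mu)$ with $\mu\in\mathbb A$. Writing $e^\mu=e^\delta\omega$ with $\delta\in\mathbb R$ and $\mathcal N(\omega)=1$, it becomes
$$u=w_x,\qquad w=2\alpha\, r\omega(1+r\omega)^{-1},\qquad r=e^{\alpha x-\alpha^3t+\delta}.$$
Since $\mathcal N(1+r\omega)=1+2r\operatorname{Re}\omega+r^2$, it is regular precisely when $\operatorname{Re}\omega>-1$.

We call any $\omega$ with $\mathcal N(\omega)=1$ and $\operatorname{Re}\omega>-1$ a *polarization*, and $\delta$ the *position*. In the definite case $\omega=\cos\theta+\xi\sin\theta$, with an *angle* $0\le\theta<\pi$ and a unit *direction* $\xi\in V$. A *family* consists of speed parameters $0<\alpha_1<\dots<\alpha_N$ and polarizations $\omega_1,\dots,\omega_N$.

### 2.3 N-soliton solutions

For a family and positions $\delta_j$, put $\eta_j=\alpha_jx-\alpha_j^3t+\delta_j$ and $r_j=e^{\eta_j}$. Define the block matrices
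$$Z=\operatorname{diag}(Z_j),\qquad Z_j=2\alpha_jr_j\omega_j,\qquad C_{jl}=\frac1{\alpha_j+\alpha_l}.$$
With $E$ the block column of $N$ identity matrices, set
$$w=E^T(1+ZC)^{-1}ZE,\qquad u=w_x,\qquad \Delta=\det(1+ZC). \tag{2.2}$$
We abbreviate $A_{jl}=(\alpha_j-\alpha_l)^2/(\alpha_j+\alpha_l)^2$.

**Theorem 1.** *For every algebra $\mathbb A$ as above and every family, the following hold.*

*(a) Where $\Delta\ne0$, the function $u$ takes values in $\mathbb A$ and solves (2.1). Every zero of $\Delta$ is a pole of $u$.*

*(b) For large $|t|$ the solution is smooth. As $t\to\pm\infty$, its $H^1(\mathbb R)$ distance from a sum of $N$ one-solitons with parameters $\alpha_j,\omega_j$ tends to zero. Their positions are $\delta_j+\sum_{l<j}\ln A_{jl}$ for $t\to+\infty$ and $\delta_j+\sum_{l>j}\ln A_{jl}$ for $t\to-\infty$.*

*(c) If $\Delta$ has no zeros, then for all $t$*
$$\int u\,dx=2\sum_j\alpha_j,\qquad \operatorname{Re}\int u^2dx=\frac23\sum_j\alpha_j^3,\qquad \operatorname{Re}\int\Big(\frac{u_x^2}2-u^3\Big)dx=-\frac15\sum_j\alpha_j^5 .$$
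*The imaginary parts of the last two integrals tend to zero as $t\to\pm\infty$.*

For matrices, (2.2) is the classical solution [8, 9]. The point of (a) is that it stays in $\mathbb A$, which extends an observation of Huang [10] on three-dimensional subspaces of $\mathbb H$.

To prove (a) we use the series method of Rosales [14]. For small $r_j$,
$$w=\sum_{n\ge1}(-1)^{n-1}\sum_{j_1,\dots,j_n}\frac{Z_{j_1}\cdots Z_{j_n}}{(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_{n-1}}+\alpha_{j_n})}.$$
Write $\beta_l=\alpha_{j_l}$ and $\sigma_l=\beta_1+\dots+\beta_l$. The operator $\partial_t+\partial_x^3$ multiplies each term by
$$\sigma_n^3-\sum_{l=1}^n\beta_l^3=3\sum_{l=1}^{n-1}\sigma_l(\beta_l+\beta_{l+1})(\sigma_n-\sigma_l).$$
This identity follows by induction, since both sides grow by $3\sigma_n\beta_{n+1}\sigma_{n+1}$ when $n$ increases by one. The $l$-th summand cancels one denominator and splits the term into the $x$-derivatives of two shorter terms. Hence $w_t+w_{xxx}+3w_x^2=0$, which gives (2.1).

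The Taylor coefficients of $w=\sum_\nu w_\nu r_1^{\nu_1}\cdots r_N^{\nu_N}$ therefore obey
$$\Big[(\nu\cdot\alpha)^3-\sum_j\nu_j\alpha_j^3\Big]w_\nu=-\frac32\sum_{\nu'+\nu''=\nu}(\nu'\cdot\alpha)(\nu''\cdot\alpha)\,(w_{\nu'}w_{\nu''}+w_{\nu''}w_{\nu'}). \tag{2.3}$$
The linear coefficients are $2\alpha_j\omega_j\in\mathbb A$, and the bracket is positive for $|\nu|\ge2$. By induction all $w_\nu$ lie in $\mathbb A$. Since $w$ is rational in the $r_j$, both the equation and the property $w\in\mathbb A$ extend to all points with $\Delta\neq0$. The recursion also shows that $w$ is independent of $L$, and that conjugating all $\omega_j$ conjugates $w$.

Finally let $G=(1+ZC)^{-1}Z$ and $\Lambda=\operatorname{diag}(\alpha_j)$. From $Z_x=Z\Lambda=\Lambda Z$ we get $\partial_x\ln|\Delta|=\operatorname{tr}(G\Lambda C)=\operatorname{tr}(GC\Lambda)$. As $\Lambda C+C\Lambda=EE^T$, this yields
$$m\operatorname{Re}w=2\,\partial_x\ln|\Delta| .$$
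The function $\Delta$ is analytic in $x$ and tends to $1$ as $x\to-\infty$. Each of its zeros is thus a double pole of $\operatorname{Re}u$, and (a) is proved.

### 2.4 Scattering and real conserved quantities

It is convenient to encode (2.2) in a polynomial. Let $\psi=GE$ and define a monic matrix polynomial $P$ of degree $N$ by
$$1-\sum_j\frac{\psi_j}{k+\alpha_j}=\frac{P(k)}{\prod_j(k+\alpha_j)} .$$
Then $w=\sum_j\alpha_j-P_{N-1}$, where $P_{N-1}$ is the coefficient of $k^{N-1}$. The system $(1+ZC)\psi=ZE$ becomes
$$P(-\alpha_j)=(-1)^j\gamma_jr_j\,\omega_jP(\alpha_j),\qquad \gamma_j=\prod_{l\ne j}\frac{|\alpha_l-\alpha_j|}{\alpha_l+\alpha_j}. \tag{2.4}$$
In the same way, $\Delta=0$ if and only if (2.4) has a nonzero $\mathbb R^m$-valued solution of degree less than $N$. We call such a solution a *null polynomial*.

After division by $1+r_j$, equation (2.4) depends smoothly on $h_j=r_j/(1+r_j)$. It therefore makes sense on the closed cube $r\in[0,\infty]^N$, and $w$ is smooth in the $h_j$ wherever there is no null polynomial. On the faces of the cube one soliton disappears:

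- If $r_j=0$, then $P=(k+\alpha_j)\tilde P$. Here $\tilde P$ solves (2.4) for the family without $j$, with the same $r_l$, and $w=\tilde w$.
- If $r_j=\infty$, then $P=(k-\alpha_j)\tilde P$. Now $r_l$ is replaced by $A_{jl}r_l$, and $w=\tilde w+2\alpha_j$.

Both rules follow by substitution, and the factorizations hold for null polynomials as well. In particular there is no null polynomial on the edges of the cube, because single solitons are regular.

We now prove (b). Fix a small $\varepsilon>0$. For large $|t|$, at most one index satisfies $|\eta_j|\le\varepsilon|t|$, and when $j$ does, each other $\eta_l$ has the sign of $(\alpha_j^2-\alpha_l^2)t$. So $r$ lies near an edge, uniformly in $x$, and
$$u=\sum_j\alpha_jh_j(1-h_j)\,\frac{\partial w}{\partial h_j},\qquad h_j(1-h_j)\le e^{-|\eta_j|}.$$
Where $|\eta_j|\le\varepsilon|t|$, the derivative $\partial w/\partial h_j$ differs from its value on the edge by $O(e^{-\varepsilon|t|})$. By the two rules, that value gives the one-soliton stated in (b). Elsewhere both the $j$-th term and this one-soliton are $O(e^{-|\eta_j|})$. The total error is $O(e^{-\varepsilon|t|/2}\sum_je^{-|\eta_j|/2})$, and the same bound holds for its $x$-derivative. This proves (b).

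In (c), the solution decays exponentially in $x$, and the mass is $w(+\infty)-w(-\infty)=2\sum\alpha_j$. The real parts of the other two integrals are traces, so they are conserved by the usual integrations by parts. By (b) it remains to evaluate the integrals on one soliton. There $T=r\omega(1+r\omega)^{-1}$ runs from $0$ to $1$ in a commutative subalgebra, with $T_x=\alpha T(1-T)$ and $u=2\alpha T_x$. Each density is a real polynomial in $T$ times $T_x$, so its integral does not depend on $\omega$. The real soliton gives $2\alpha^3/3$ and $-\alpha^5/5$, which proves (c).

We call a family *singular* if $\Delta=0$ for some $r\in(0,\infty)^N$, that is, if some choice of positions leads to blow-up. We call it *uniformly regular* if $u$ is bounded uniformly in $x$, $t$ and all positions.

**Lemma 1.** *A family is uniformly regular if and only if none of its subfamilies, itself included, is singular. Equivalently, there is no null polynomial at any point of the closed cube.*

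The last two conditions are equivalent by the two rules. If they hold, $w$ is smooth on the compact cube and $u$ is bounded. Conversely, a singular subfamily has an unbounded solution, which is the pointwise limit of $u$ when the remaining $\delta_j$ tend to $-\infty$.

### 2.5 $\mathcal{PT}$-symmetric collisions

Replacing $P(k)$ by $(-1)^NP(-k)$ inverts every $\gamma_jr_j\omega_j$ in (2.4) and sends $w$ to $2\sum\alpha_j-w$. Since $\omega_j^{-1}=\bar\omega_j$, the positions $e^{\delta_j}=1/\gamma_j$ give
$$u(-x,-t)=\bar u(x,t),$$
whatever the polarizations are. We call this solution the *$\mathcal{PT}$-symmetric collision* of the family.

To decide whether it is singular at its centre $x=t=0$, introduce
$$B_{jl}=\frac{2}{\alpha_j+\alpha_l}\sqrt{\frac{\alpha_j\alpha_l}{\gamma_j\gamma_l}},\qquad K=(B-1)(B+1)^{-1},\qquad p_j=(\omega_j-1)(\omega_j+1)^{-1}\in V .$$
The Cauchy matrix $B$ is positive definite, so $K$ is real symmetric with $\|K\|<1$. The parameter $p_j$ ranges over $q(p_j)>-1$, and equals $\xi_j\tan(\theta_j/2)$ in the definite case.

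Let $\omega$ and $p$ denote the corresponding block diagonal matrices. At the centre $\Delta=\det(1+\omega B)$, and $(1-p)(1+\omega B)=(1+pK)(1+B)$. Hence
$$\Delta(0,0)=0\iff\det(1+pK)=0. \tag{2.5}$$

We need one symmetry of $K$. For a polynomial $P$ of degree less than $N$ put
$$X_j=\mu_jP(\alpha_j),\qquad Y_j=(-1)^j\mu_jP(-\alpha_j),\qquad \mu_j^{-2}=2\alpha_j\prod_{l\neq j}|\alpha_l^2-\alpha_j^2| .$$
Evaluating the partial fraction expansion of $P(k)/\prod(k+\alpha_l)$ at $k=\alpha_j$ gives
$$X=-BY. \tag{2.6}$$
With $J=\operatorname{diag}((-1)^j)$, the matrix $-BJ$ thus represents the involution $P(k)\mapsto P(-k)$. It follows that $JBJ=B^{-1}$ and
$$JKJ=-K. \tag{2.7}$$
So $K_{jl}=0$ for even $j-l$, and the spectrum of $pK$ is symmetric about zero. For $N=2$ one finds $K_{12}^2=\alpha_1/\alpha_2$.

## 3 Quaternionic and octonionic solitons

In this section $\mathbb A$ is definite, and $\omega_j=a_j+v_j$ with $a_j\in\mathbb R$ and $v_j\in V$.

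### 3.1 The regularity criterion

**Theorem 2.** *A family fails to be uniformly regular if and only if there are numbers $\rho_j\ge0$, not all zero, such that*
$$\sum_{j=1}^N\frac{\rho_j\,\alpha_ja_j}{\alpha_j^2+y^2}+y\,\Bigg|\sum_{j=1}^N\frac{\rho_j\,v_j}{\alpha_j^2+y^2}\Bigg|\le0\qquad\text{for all }y\ge0 . \tag{3.1}$$
*When such numbers exist, the solitons with $\rho_j>0$ form a singular subfamily.*

The search for zeros of an $mN\times mN$ determinant is thereby replaced by a convex problem in $N$ real unknowns. The positions no longer appear.

We first derive (3.1) for a singular subfamily, putting $\rho_j=0$ for the other solitons. Let $(1+ZC)\psi=0$ with $0\neq\psi\in(\mathbb R^m)^N$, and set
$$f(k)=\sum_j\frac{\psi_j}{k+\alpha_j},\qquad f_j=f(\alpha_j),\qquad \rho_j=2\alpha_jr_j|f_j|^2 .$$
Then $\psi_j=-2\alpha_jr_j\omega_jf_j$, so the $\rho_j$ are not all zero.

For a unit vector $\xi\in V$, the matrix $H=1+\mathrm i\xi$ is Hermitian and nonnegative. Comparing poles gives
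$$f(-k)^THf(k)=\sum_j\Big[\frac{f_j^TH\psi_j}{\alpha_j+k}+\frac{\psi_j^THf_j}{\alpha_j-k}\Big].$$
Since $\xi$ and $v_j$ are antisymmetric and $\xi v_j+v_j\xi=-2\langle\xi,v_j\rangle$, we have
$$f_j^TH\psi_j=-\rho_j\big(a_j-\mathrm i\langle\xi,v_j\rangle\big),$$
and $\psi_j^THf_j$ is its complex conjugate. At $k=\mathrm iy$ we obtain
$$0\le f(\mathrm iy)^*Hf(\mathrm iy)=-2\sum_j\rho_j\,\frac{\alpha_ja_j-y\langle\xi,v_j\rangle}{\alpha_j^2+y^2}.$$
Optimizing over $\xi$ gives (3.1).

### 3.2 Conformal factorization

For the converse we recover $f$ from positivity, as is done in Nevanlinna–Pick interpolation and network synthesis. We use the spectral factorization theorem [15, 16]:

> If a real matrix polynomial satisfies $Q(-k)^T=Q(k)$ and $Q(\mathrm iy)>0$ for all real $y$, then $Q(k)=P(k)P(-k)^T$ for a real square matrix polynomial $P$ with $\det P(k)\ne0$ for $\operatorname{Re}k\ge0$.

An arbitrary factor would produce general matrices in place of the prescribed $\omega_j$. The following additional property prevents this.

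**Lemma 2.** *Let $Q$ be a polynomial of degree at most $2d$ with even coefficients in $\mathbb R$ and odd coefficients in $V$, and suppose $Q(\mathrm iy)\ge0$ for all real $y$. Then $Q(k)=P(k)P(-k)^T$ for a real matrix polynomial $P$ of degree at most $d$ such that $P(k)^TP(k)$ is a scalar matrix for all $k$.*

*Proof.* Suppose first that $Q(\mathrm iy)>0$ and $\deg Q=2d$. Let $P$ be the factor above. Its degree is $d$, because $\|P(\mathrm iy)\|^2=\|Q(\mathrm iy)\|$.

The product $Q(-k)Q(k)$ is a scalar even polynomial, positive on the imaginary axis. It therefore equals $\varphi(k)\varphi(-k)$, where $\varphi$ is real of degree $2d$, has no zeros in $\operatorname{Re}k\ge0$, and satisfies $\varphi(0)>0$. Thus
$$P(-k)\,P(k)^TP(k)\,P(-k)^T=\varphi(k)\varphi(-k).$$
This says that $W(k)=P(k)^TP(k)/\varphi(k)$ obeys $W(k)=W(-k)^{-1}$. The left side has no poles in $\operatorname{Re}k\geq0$, and the right side has none in $\operatorname{Re}k\le0$. Since $W$ is bounded at infinity, it is constant. Now $W(0)$ is positive definite with $W(0)^2=1$, so $W=1$.

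In general apply this to $Q+\epsilon(1-k^2)^d$ with $\epsilon>0$, which is strictly positive on the imaginary axis and has degree $2d$. As $\epsilon\to0$ the factors stay bounded on $\mathrm i[-1,1]$, so a subsequence converges coefficientwise. Both asserted properties pass to the limit. $\square$

Now assume (3.1). Discard the solitons with $\rho_j=0$, let $N$ be the number remaining, and define
$$\Phi(k)=-\sum_j\rho_j\Big[\frac{\omega_j}{\alpha_j+k}+\frac{\bar\omega_j}{\alpha_j-k}\Big]=-2\sum_j\rho_j\,\frac{\alpha_ja_j-kv_j}{\alpha_j^2-k^2}.$$
The smallest eigenvalue of the Hermitian matrix $\Phi(\pm\mathrm iy)$ is $-2$ times the left side of (3.1). Hence $Q=\Phi\prod_j(\alpha_j^2-k^2)$ is nonnegative on the imaginary axis. Its coefficient of $k^{2N-1}$ must then vanish, so Lemma 2 applies with $d=N-1$. Write
$$F(k)=\frac{P(k)}{\prod_j(k+\alpha_j)}=\sum_j\frac{\Psi_j}{k+\alpha_j},\qquad F(k)F(-k)^T=\Phi(k).$$
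The residue at $k=-\alpha_j$ gives
$$\Psi_jF(\alpha_j)^T=-\rho_j\omega_j .$$
In particular $F(\alpha_j)$ is invertible, so by Lemma 2 the matrix $F(\alpha_j)^TF(\alpha_j)$ is a positive scalar $n_j$. Multiplying on the right by $F(\alpha_j)$, we find
$$\Psi_j=-\frac{\rho_j}{n_j}\,\omega_jF(\alpha_j).$$
This is $(1+ZC)\Psi=0$ at the finite positions $r_j=\rho_j/(2\alpha_jn_j)$, with $\Psi\neq0$. The subfamily is singular, and Theorem 2 is proved.

### 3.3 Regular and singular N-soliton solutions

Multiplying (3.1) by $y$ and letting $y\to\infty$ gives the balance condition
$$\sum_j\rho_jv_j=0. \tag{3.2}$$
So a family is uniformly regular whenever $0$ lies outside the convex hull of the $v_j$, however close the angles are to $\pi$. We draw four further consequences.

**An explicit threshold.** Suppose all angles equal $\theta\in(0,\pi)$. Suppose also that $\sum\rho_j\xi_j=0$, with all $\rho_j>0$, is up to scale the only linear relation among the directions. Then (3.2) fixes $\rho$. The family is singular if
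$$-\cot\theta\ \ge\ \sup_{y\ge0}\ \frac{y\,\big|\sum_j\rho_j\xi_j/(\alpha_j^2+y^2)\big|}{\sum_j\rho_j\alpha_j/(\alpha_j^2+y^2)}, \tag{3.3}$$
and uniformly regular otherwise. The supremum is finite, because the numerator is $O(y^{-3})$. For $N=2$, condition (3.3) reads $\tan^2(\theta/2)\ge\alpha_2/\alpha_1$, and equality is exactly the condition (2.5).

**The number of solitons needed.** *For any speeds and $N<\dim\mathbb A$, almost all polarizations are uniformly regular. For $N=\dim\mathbb A$, a nonempty open set of polarizations is singular.* The critical number is four for $\mathbb H$ and eight for $\mathbb O$.

In the first case the $v_j$ are almost always linearly independent. In the second, choose directions that form a simplex with $0$ in its interior, and a common angle satisfying (3.3) strictly. After a small perturbation of the polarizations, (3.2) still has a nearby positive solution. Subject to (3.2), the left side of (3.1) multiplied by $1+y^2$ is continuous in $\rho$, the polarizations and $y\in[0,\infty]$. It therefore remains negative.

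**Arbitrary speeds.** *Given polarizations are uniformly regular for all speeds if and only if $-1$ is not a nonnegative combination of $\omega_1,\dots,\omega_N$.*

Indeed, if (3.1) holds, its first term is nonpositive and has integral $\frac\pi2\sum\rho_ja_j$ over $y\geq0$. If this integral vanished, both terms of (3.1) would vanish identically, forcing all $\rho_j\omega_j=0$. Together with (3.2), this shows that $\sum\rho_j\omega_j$ is a negative real number. Conversely, let $\sum\rho_j\omega_j=-1$ and take $\alpha_j=1+O(\epsilon)$. The left side of (3.1) is then $(-1+O(\epsilon))/(1+y^2)$, uniformly in $y$, and is negative for small $\epsilon$.

**Arbitrary directions.** *Fix the speeds and numbers $\theta_j\in[\pi/2,\pi)$, and let $D=\operatorname{diag}(\tan(\theta_j/2))$. All families with angles at most $\theta_j$ are uniformly regular if and only if*
$$\big\|D^{1/2}KD^{1/2}\big\|<1 .$$
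In particular, the sharp common bound on the angles is $2\arctan(1/\|K\|)$, the same in every dimension.

To see this, take a null polynomial at any point of the closed cube. By (2.4), either one of $X_j,Y_j$ vanishes or $Y_j$ is a positive multiple of $\omega_jX_j$. Hence
$$2\langle X_j,Y_j\rangle\ge-|\cos\theta_j|\,(|X_j|^2+|Y_j|^2),$$
which is equivalent to $|Y_j-X_j|\le\tan(\theta_j/2)\,|Y_j+X_j|$. By (2.6), $Y-X=(1+B)Y\ne0$ and $Y+X=-K(Y-X)$. The vector $U=D^{-1/2}(Y-X)$ thus satisfies $|U|\le|D^{1/2}KD^{1/2}U|$, so the norm is at least $1$.

Conversely, if the norm is $\lambda\ge1$, take $p=\lambda^{-1}\xi JD$ for one direction $\xi$. These polarizations have angles at most $\theta_j$. By (2.7), $(pK)^2=\lambda^{-2}(DK)^2$, which has the eigenvalue $1$. So $pK$ has the eigenvalue $-1$, and the family is singular by (2.5).

## 4 Coquaternionic solitons

For $\mathbb A=\mathbb P$ the polarizations are the real $2\times2$ matrices with determinant $1$ and trace greater than $-2$. They need not be orthogonal, and the positivity argument of section 3 is not available. Its place is taken by $\mathcal{PT}$-symmetry.

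### 4.1 $\mathcal{PT}$-symmetric onset of singularities

For a subfamily $S$, let $p_S$ and $K_S$ be the matrices of section 2.5 built from that subfamily alone.

**Theorem 3.** *Fix the speeds, and let $\omega_j(s)$, $0\le s\le1$, be a continuous path of coquaternionic polarizations that is uniformly regular at $s=0$. It is uniformly regular for all $s\in[0,1]$ if and only if*
$$\det\big(1+p_S(s)K_S\big)\ne0\qquad\text{for all subfamilies }S\text{ and all }s\in[0,1].$$

Thus finitely many collisions, each examined at a single point of space-time, control all positions at all times.

The condition is necessary by (2.5) and Lemma 1. For the converse, suppose uniform regularity fails somewhere on the path. By compactness of the cube there is a first such value $s_0>0$. Choose a singular subfamily at $s_0$ with as few members as possible, and relabel it $1,\dots,N$. Let $P$ be an $\mathbb R^2$-valued null polynomial for it, so that
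$$P(-\alpha_j)=g_j\,\omega_jP(\alpha_j),\qquad g_j=(-1)^j\gamma_jr_j,\qquad 0<r_j<\infty .$$
By minimality, there is no null polynomial on the boundary of the cube. We show that $\gamma_jr_j=1$ for all $j$, which by (2.5) finishes the proof.

*Step 1: $P(\pm\alpha_j)\neq0$, the components of $P$ are coprime, and $\deg P=N-1$.*

If $P$ vanished at one of $\pm\alpha_j$, it would vanish at both and be a null polynomial on the face $r_j=0$. If one of the other two claims failed, we could write $P=\chi P_0$ with a real scalar polynomial $\chi$ and $\deg P_0\le N-2$. Consider
$$\chi_\tau=(1-\tau)\chi+\tau(k+\alpha_1),\qquad0\le\tau\le1 .$$
The polynomials $\chi_\tau P_0$ are nonzero and have degree less than $N$. As long as all $\chi_\tau(\pm\alpha_j)\neq0$, they solve (2.4) with each $r_j$ multiplied by a positive factor. At the first $\tau$ for which one of these values vanishes, we obtain a null polynomial on the boundary of the cube. This is a contradiction.

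*Step 2: $P$ is a critical point.*

Write $[X,Y]=\det(X,Y)$ for $X,Y\in\mathbb R^2$, so that $[\omega_jX,\omega_jY]=[X,Y]$. On the polynomials of degree less than $N$ consider the map
$$\tilde P\mapsto\big([\tilde P(-\alpha_j),\,\omega_j(s)\tilde P(\alpha_j)]\big)_{j=1}^N\in\mathbb R^N .$$
It vanishes at $\tilde P=P$, $s=s_0$. If its differential there were onto, the implicit function theorem would give zeros close to $P$ for $s$ slightly below $s_0$. Since $P(\pm\alpha_j)\ne0$, these would be null polynomials with positive finite $r_j$, contradicting the choice of $s_0$. So there are real $d_j$, not all zero, such that for every $R$ of degree less than $N$
$$\sum_jd_j\Big(g_j\,[P(\alpha_j),R(\alpha_j)]-g_j^{-1}\,[P(-\alpha_j),R(-\alpha_j)]\Big)=0. \tag{4.1}$$

*Step 3: the critical point is $\mathcal{PT}$-symmetric.*

Let $\Pi(k)=\prod_j(k^2-\alpha_j^2)$, and let $\hat P$ be the $\mathbb R^2$-valued polynomial of degree less than $2N$ with
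$$\hat P(\pm\alpha_j)=\Pi'(\alpha_j)\,d_j\,g_j^{\pm1}\,P(\pm\alpha_j). \tag{4.2}$$
Since $\Pi'$ is odd, (4.1) says that the finite residues of $[\hat P,R]/\Pi$ sum to zero for every $R$ of degree less than $N$. Hence $\hat P/\Pi=O(k^{-N-1})$, that is, $\deg\hat P\le N-1$.

The scalar polynomial $[\hat P,P]$ then has degree at most $2N-2$. By (4.2) it vanishes at the $2N$ points $\pm\alpha_j$, so it is identically zero. Step 1 now forces $\hat P=cP$ with a constant $c$, and $c\neq0$ because some $d_j\ne0$. Comparison with (4.2) gives
$$\Pi'(\alpha_j)\,d_j\,g_j=c=\Pi'(\alpha_j)\,d_j\,g_j^{-1}.$$
Thus $g_j^2=1$ and $\gamma_jr_j=1$ for all $j$, which proves Theorem 3.

### 4.2 Regular and singular N-soliton solutions

The real family $p=0$ is uniformly regular, since $ZC$ then has positive eigenvalues for every subfamily. For a given family define
$$\lambda=\max\big(\{0\}\cup\{|\kappa|:\ \kappa\text{ is a real eigenvalue of some }p_SK_S\}\big).$$
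Apply Theorem 3 to the ray $sp_j$, on the interval of $s\ge0$ where all $s^2q(p_j)>-1$. The family is uniformly regular for $s<1/\lambda$. If $s=1/\lambda$ lies in the interval, a $\mathcal{PT}$-symmetric collision blows up there. So $1/\lambda$ is the exact first threshold, and every family with $\lambda<1$ is uniformly regular.

As an example take two solitons of the type considered in [4], with $p_j=\zeta_j\tan(\theta_j/2)$ and $\zeta_j^2=-1$. The units $\zeta_j$ lie on a hyperboloid with two sheets. The matrix $\zeta_1\zeta_2$ has eigenvalues $-e^{\pm\beta}$ if they lie on the same sheet and $e^{\pm\beta}$ otherwise, for some $\beta\ge0$. The eigenvalues of $(pK)^2$ are those of $(\alpha_1/\alpha_2)\,p_1p_2$. Solitons on the same sheet are therefore always uniformly regular. On opposite sheets, regularity is first lost at
$$e^{\beta}\tan\frac{\theta_1}2\tan\frac{\theta_2}2=\frac{\alpha_2}{\alpha_1}.$$
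Tilting one unit away from the antiparallel position lowers this threshold. For quaternions it removes the singularity altogether, by (3.2).

Theorem 3 is false for quaternions and octonions. Take $N=3$ with a common angle $\theta$ and independent directions $\xi_1,\xi_3$. Let $\xi_2$ be a combination of them with negative coefficients that is not a multiple of $K_{12}^2\xi_1+K_{23}^2\xi_3$. By (2.7), a vanishing determinant (2.5) would require either two antiparallel directions or
$$p_2\,(K_{12}^2p_1+K_{23}^2p_3)=1 .$$
Neither happens for any $\theta$. Nevertheless the family is singular once $\theta$ satisfies (3.3). The two criteria thus describe different mechanisms.

## 5 Conclusions

Any number of multicomplex solitons with distinct speeds and arbitrary polarizations can be superposed in closed form, also when the algebra is not associative. They keep their polarizations and undergo the classical phase shifts. When the solution is regular, its conserved mass, momentum and energy equal those of real solitons, whether or not it is $\mathcal{PT}$-symmetric.

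For quaternions, octonions and all higher Cayley–Dickson algebras, inequality (3.1) decides completely whether a family is uniformly regular. For coquaternions, $\mathcal{PT}$-symmetry acquires a role different from the one it plays in [4]: it identifies the collision in which regularity is first lost.

We have not shown that the uniformly regular coquaternionic families form a connected set, so Theorem 3 does not exclude that regularity returns beyond the first threshold. Criteria for split octonions, for breathers and for coinciding speeds also remain open.

## References

[1] C. M. Bender and S. Boettcher, Real spectra in non-Hermitian Hamiltonians having PT symmetry, Phys. Rev. Lett. 80 (1998) 5243.

[2] S. L. Adler, *Quaternionic Quantum Mechanics and Quantum Fields*, Oxford University Press, 1995.

[3] J. Cen and A. Fring, Complex solitons with real energies, J. Phys. A 49 (2016) 365202.

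[4] J. Cen and A. Fring, Multicomplex solitons, J. Nonlinear Math. Phys. 27 (2020) 17, arXiv:1812.02111.

[5] B. Birnir, An example of blow-up, for the complex KdV equation and existence beyond the blow-up, SIAM J. Appl. Math. 47 (1987) 710.

[6] Y.-Y. Sun, J.-M. Yuan and D.-J. Zhang, Solutions to the complex Korteweg–de Vries equation: blow-up solutions and non-singular solutions, arXiv:1305.3076.

[7] S. I. Svinolupov, Jordan algebras and generalized Korteweg–de Vries equations, Theor. Math. Phys. 87 (1991) 611.

[8] V. A. Marchenko, *Nonlinear Equations and Operator Algebras*, Reidel, 1988.

[9] V. M. Goncharenko, Multisoliton solutions of the matrix KdV equation, Theor. Math. Phys. 126 (2001) 81.

[10] S.-Z. Huang, An operator method for finding exact solutions to vector Korteweg–de Vries equations, J. Math. Phys. 44 (2003) 1357.

[11] J. Cobb, A. Kasman, A. Serna and M. Sparkman, Quaternion-valued breather soliton, rational, and periodic KdV solutions, arXiv:1911.04861.

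[12] A. Restuccia, A. Sotomayor and J. P. Veiro, A new integrable equation valued on a Cayley–Dickson algebra, arXiv:1609.05410.

[13] T. Tsuchida, Multisoliton solutions of the vector nonlinear Schrödinger equation (Kulish–Sklyanin model) and the vector mKdV equation, arXiv:1512.01840.

[14] R. R. Rosales, Exact solutions of some nonlinear evolution equations, Stud. Appl. Math. 59 (1978) 117.

[15] D. C. Youla, On the factorization of rational matrices, IRE Trans. Inform. Theory 7 (1961) 172.

[16] V. A. Yakubovich, Factorization of symmetric matrix polynomials, Soviet Math. Dokl. 11 (1970) 1261.
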